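# A short proof of Hamenstädt's theorem on the bounded cohomology of subgroups of Out(Fₙ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that $H^2_b(\Gamma,\ell^p(\Gamma))$ is infinite dimensional when $\Gamma<\mathrm{Out}(F_n)$ contains a fully irreducible element and is not virtually abelian. The north–south dynamics of that element gives one metric inequality. From this inequality alone we construct explicit finitely supported cocycles and prove that their classes are independent.

## 1. Introduction

An element of $\mathrm{Out}(F_n)$ is *fully irreducible* if no positive power of it preserves the conjugacy class of a nontrivial proper free factor.

**Theorem A.** *Let $n\ge2$. Suppose that $\Gamma<\mathrm{Out}(F_n)$ contains a fully irreducible element and is not virtually cyclic. Then for every $1\le p<\infty$ there is a linear injection $\ell^\infty(\mathbb N)\to H^2_b(\Gamma,\ell^p(\Gamma))$.*

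A group that is not virtually abelian is not virtually cyclic. So Theorem A contains the main theorem of Hamenstädt [H], which asserts infinite dimensionality for $1<p<\infty$.

### Previous proofs

Hamenstädt constructs lines of minima in Outer space and proves that they are contracting. She then constructs free groups of fully irreducible elements and adapts her boundary construction of Hölder cocycles.

The standard proof today, which also covers $p=1$, has three stages.

1. Bestvina and Feighn [BF1, BF2] give hyperbolic graphs on which a fully irreducible element is loxodromic and weakly properly discontinuous.
2. Dahmani, Guirardel and Osin [DGO], using the projection complexes of [BBF1], deduce that $\Gamma$ has a hyperbolically embedded, non-elementary, virtually free subgroup.
3. Hull and Osin [HO] extend quasi-cocycles from that subgroup to $\Gamma$.

Bestvina, Bromberg and Fujiwara [BBF2] treat general uniformly convex coefficients. One can also start from the contraction theorem of Algom-Kfir [AK] or of [H], build a quasi-tree by [BBF1] or its simplification [BBFS], and use counting quasi-cocycles there, as indicated in [BBF2].

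### What is new

The new contribution is the proof. We replace all of these stages by an elementary proof of the following criterion.

**Theorem B.** *Let $G$ be a group that is not virtually cyclic, with a left-invariant pseudometric $d$ whose balls are finite. Suppose there are $\phi\in G$, a function $h:G\to\mathbb Z$ with $h(\phi x)=h(x)+1$, and $C>0$ such that*
$$h(x)\le -C,\quad h(y)\ge C\quad\Longrightarrow\quad d(x,1)+d(1,y)\le d(x,y)+C.\tag{1}$$
*Then $\ell^\infty(\mathbb N)$ injects linearly into $H^2_b(G,\ell^p(G))$ for every $1\le p<\infty$.*

The metric need not be geodesic. This lets us verify (1) for $\mathrm{Out}(F_n)$ by a single compactness argument (§2). The only substantial results we quote are the continuity of the length pairing and north–south dynamics on trees and on currents. They are background results in [H] as well, and are stated as (F1)–(F3) below.

Theorem B is proved from scratch in §§3–6. No hyperbolic space, quasi-tree, free subgroup or extension theorem is used. The main device is Lemma 2, which makes coarsely equal projections exactly equal by merging overlapping "shadows". Its proof is one induction. It does the job done by forcing sequences in [BBFS] and by geodesics in a relative Cayley graph in [HO].

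### Borrowed ideas

The function $h$ in §2 is Hamenstädt's balancing parameter, and normalized length pairings are used in a similar way in [H] and [BF1]. The properties in Lemma 1 are a form of the projection axioms of [BBF1]. The aim of making projections exact comes from [BBFS], and Lemma 4 is the usual local-to-global argument (compare [BBFS, §4]). Summing over cosets follows [HO], and using bounded sequences as coefficients follows Rolli [R]. The final fixed point argument is a semigroup variant of one in [BBF2].

## 2. Theorem B implies Theorem A

Let $\phi\in\Gamma$ be fully irreducible. It suffices to construct $d$ and $h$ on $\mathrm{Out}(F_n)$ and restrict them to $\Gamma$.

If $n=2$, then $\mathrm{Out}(F_2)=GL_2(\mathbb Z)$ acts properly on a locally finite tree. The element $\phi$ has infinite order, so it translates an axis by some $\tau>0$. Choose an origin $o$ on the axis and let $t(x)$ be the signed position of the projection of $xo$ to the axis. Then $d(x,y)=\operatorname{dist}(xo,yo)$ and $h(x)=\lfloor t(x)/\tau\rfloor$ satisfy (1). From now on $n\ge3$.

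### Quoted facts

Fix a basis $a_1,\dots,a_n$, with Cayley tree $T_0$ and cyclically reduced length $|\cdot|$. Let $\mathcal T$ be the closure of unprojectivized Outer space among nontrivial minimal $F_n$-actions on $\mathbb R$-trees. Identify a primitive conjugacy class with its counting current. Let $\mathcal M$ be the closure, among nonzero currents, of the positive multiples of primitive classes.

The projectivizations $\mathbb P\mathcal T$ and $\mathbb P\mathcal M$ are compact and metrizable. We let $\mathrm{Out}(F_n)$ act on the left on both.

**(F1)** [KL] There is a continuous $\mathrm{Out}(F_n)$-invariant pairing $\langle\cdot,\cdot\rangle:\mathcal T\times\mathcal M\to[0,\infty)$, homogeneous in each variable, such that $\langle T,c\rangle$ is the translation length of $c$ in $T$. Also $\langle T_0,\mu\rangle>0$ for all $\mu$.

**(F2)** [BFH, LL; see also BF1, §4] There are $\lambda_\pm>1$ such that the limits $T_\pm=\lim_{k\to\infty}\lambda_\pm^{-k}\phi^{\pm k}T_0$ exist in $\mathcal T$. Moreover $\phi^{\pm k}[T]\to[T_\pm]$ for every $[T]\ne[T_\mp]$ in $\mathbb P\mathcal T$.

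**(F3)** [M; BF1, Proposition 4.11; see also U1, U2] There are $\phi$-fixed points $[\mu_\pm]\in\mathbb P\mathcal M$ such that $\phi^{\pm k}[\mu]\to[\mu_\pm]$ for every $[\mu]\ne[\mu_\mp]$ in $\mathbb P\mathcal M$.

### The metric

We use the symmetrized Lipschitz distance:
$$\|g\|=\sup_{w\ne1}\frac{|g(w)|}{|w|},\qquad d(x,y)=\log\|x^{-1}y\|+\log\|y^{-1}x\|.$$
Since $\|\cdot\|$ is submultiplicative, $d$ is a left-invariant pseudometric.

Let $\Sigma$ consist of the primitive classes $a_i$ and $a_ia_j$ ($i<j$), and put $M(g)=\max_{c\in\Sigma}|g(c)|$. We recall the standard estimate
$$\tfrac12\|g\|\le M(g)\le2\|g\|.\tag{2}$$
The second inequality is clear. For the first, represent $g$ by an automorphism. If $v,w\in F_n$ have disjoint axes in $T_0$ at distance $r$, then $|vw|=|v|+|w|+2r$. So the axes of the $g(a_i)$ are pairwise within distance $M(g)/2$. By Helly's property for subtrees, some vertex is within $M(g)/2$ of all of them. After a conjugation, every $g(a_i)$ therefore has word length at most $2M(g)$. This proves (2), and shows that $\{g:\|g\|\le R\}$ is finite for every $R$. In particular, $d$ has finite balls.

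By Serre's lemma, the elements of $\Sigma$ cannot all be elliptic in a tree without a global fixed point. So $\max_{c\in\Sigma}\langle T,c\rangle>0$ for every $T\in\mathcal T$.

### The height function

Normalize $\langle T_0,\mu_\pm\rangle=1$. Choose $c\in\Sigma$ with $\langle T_+,c\rangle>0$. By full irreducibility $[c]$ is not fixed by $\phi$, so (F3) gives $\phi^{-k}c/|\phi^{-k}c|\to\mu_-$. Since $\phi T_+=\lambda_+T_+$,
$$\langle T_+,\mu_-\rangle=\lim_{k\to\infty}\frac{\lambda_+^k\langle T_+,c\rangle}{\langle\phi^kT_0,c\rangle}=1.$$
Likewise $\langle T_-,\mu_+\rangle=1$. Invariance of the pairing now gives $\phi^{-1}\mu_-=\lambda_+\mu_-$ and $\phi\mu_+=\lambda_-\mu_+$. Hence
$$h(x)=\left\lfloor\log_{\lambda_+\lambda_-}\frac{\langle xT_0,\mu_-\rangle}{\langle xT_0,\mu_+\rangle}\right\rfloor$$
satisfies $h(\phi x)=h(x)+1$.

We also have
$$\langle T,\mu_\pm\rangle=0\ \Rightarrow\ [T]=[T_\pm],\qquad \langle T_\pm,\mu\rangle=0\ \Rightarrow\ [\mu]=[\mu_\pm].\tag{3}$$
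Indeed, the set of $[T]$ with $\langle T,\mu_+\rangle=0$ is closed, is $\phi$-invariant, and omits $[T_-]$. By (F2) it has no point other than $[T_+]$. The other three cases follow in the same way from (F2) and (F3).

### Proof of (1)

Consider any sequence with $h(x_i)\to\pm\infty$. It leaves every finite set, so $\|x_i\|\to\infty$. Choose $c_i\in\Sigma$ with $|x_ic_i|=M(x_i)$. By (2) and compactness, after passing to a subsequence,
$$\frac{x_iT_0}{\|x_i^{-1}\|}\to T\in\mathcal T,\qquad \frac{x_ic_i}{\|x_i\|}\to\mu\in\mathcal M.$$
The definition of $h$ gives $\langle T,\mu_\pm\rangle=0$, so $[T]=[T_\pm]$ by (3). Also
$$\langle T,\mu\rangle=\lim\frac{|c_i|}{\|x_i^{-1}\|\,\|x_i\|}=0,$$
so $[\mu]=[\mu_\pm]$ by (3).

Suppose that (1) fails for every $C$. Then there are $x_i,y_i$ with $h(x_i)\to-\infty$, $h(y_i)\to+\infty$ and
$$d(x_i,1)+d(1,y_i)-d(x_i,y_i)\to\infty.$$
Apply the previous paragraph to both sequences, writing $c_i'$ for the classes chosen for $y_i$. Along a subsequence, the right side of
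$$\frac{2\|x_i^{-1}y_i\|}{\|x_i^{-1}\|\,\|y_i\|}\ \ge\ \Big\langle\frac{x_iT_0}{\|x_i^{-1}\|},\frac{y_ic_i'}{\|y_i\|}\Big\rangle$$
tends to a positive multiple of $\langle T_-,\mu_+\rangle=1$. The same holds with $x_i$ and $y_i$ exchanged, using $\langle T_+,\mu_-\rangle=1$. Taking logarithms and adding bounds $d(x_i,1)+d(1,y_i)-d(x_i,y_i)$ from above, a contradiction. ∎

## 3. Projections to cosets

The rest of the paper proves Theorem B. Add $1$ to the distance between any two distinct points, and subtract a constant from $h$. After enlarging $C$, we may assume that $d$ is a metric, $h(1)=0$ and $C$ is an integer. From now on $|g|$ means $d(1,g)$. Note that $\phi$ has infinite order.

Given a map $\pi_Y:G\to Y$ to a subset of $G$, write
$$d_Y(P,Q)=\operatorname{diam}\pi_Y(P\cup Q)$$
for points or nonempty subsets $P,Q$ of $G$. This satisfies the triangle inequality.

**Lemma 1.** *There are a proper subgroup $E<G$ containing $\phi$, a constant $\theta>0$, and nearest point projections $\pi_Y:G\to Y$ for $Y\in G/E$, with $\pi_{gY}(gx)=g\pi_Y(x)$, such that:*

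* **(P1)** *If $Y\ne Z$ and $d(x,Z)\le d(x,Y)$, then $d_Y(x,Z)\le\theta$.*
* **(P2)** *Always $d_Y(x,y)\le d(x,y)+\theta$. For fixed $x,y$, only finitely many $Y$ have $d_Y(x,y)>\theta$.*

Applying (P1) twice gives the Behrstock inequality:

* **(P3)** *If $Y\ne Z$ and $d_Y(x,Z)>\theta$, then $d(x,Y)<d(x,Z)$ and $d_Z(x,Y)\le\theta$.*

*Proof. Step 1: projection to $H=\langle\phi\rangle$.* The map $\rho(x)=\phi^{h(x)}$ is an $H$-equivariant retraction onto $H$. With $A=2C+4C|\phi|$, we claim that
$$d(\rho x,\rho y)>A\ \Longrightarrow\ d(x,y)\ge d(x,\rho x)+d(\rho x,\rho y)+d(\rho y,y)-A.\tag{4}$$
By the hypothesis and symmetry, we may assume $h(y)-h(x)\ge3C$. Put $a=\phi^{h(x)+C}$ and $b=\phi^{h(y)-C}$. Apply (1) to $(a^{-1}x,a^{-1}y)$ and to $(b^{-1}a,b^{-1}y)$. This gives
$$d(x,a)+d(a,b)+d(b,y)\le d(x,y)+2C.$$
Since $a,b$ are within $C|\phi|$ of $\rho x,\rho y$ respectively, (4) follows.

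For all $x,y\in G$ and $a\in H$ we deduce
$$d(\rho x,\rho y)\le d(x,y)+A,\qquad d(x,a)\ge d(x,\rho x)+d(\rho x,a)-2A.\tag{5}$$
Each inequality follows from (4) when the two projections are more than $A$ apart, and is immediate otherwise.

*Step 2: the subgroup $E$.* Let $B$ be the ball of radius $3A$ about $1$. We claim:
$$\operatorname{diam}\rho(gH)>2A,\ \ a\in\rho(gH)\quad\Longrightarrow\quad gH=asH\ \text{ for some }s\in B.\tag{6}$$
Choose $b,b'\in gH$ with $\rho b=a$ and $d(a,\rho b')>A$. Then
$$d(b,b')+A\ \ge\ d(b,a)+d(a,b')\ \ge\ d(b,b')+2d(a,gH)-4A.$$
The first inequality follows from (4). The second follows from (5), applied to the point $g^{-1}a$ and each of $g^{-1}b,g^{-1}b'\in H$. So $d(a,gH)\le3A$, proving (6).

Let $E=\{g:H\cap gHg^{-1}\ne1\}$. This is a subgroup, the commensurator of $H$. An element $g$ lies in $E$ exactly when a nontrivial element of $H$ fixes the coset $gH$.

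If $g\in E$, then $\rho(gH)$ is infinite by equivariance, hence unbounded. So (6) shows that $H$ has finitely many orbits on $E/H$. Each orbit is finite, since its stabilizer in $H\cong\mathbb Z$ is nontrivial. Thus $[E:H]<\infty$, and therefore $E\ne G$.

If $g\notin E$ and $\operatorname{diam}\rho(gH)>2A$, then distinct points $a,a'$ in (6) give distinct elements $s$, since otherwise $a'a^{-1}$ would fix $gH$. So $\rho(gH)$ has at most $\#B$ points. By (5), the sequence $\rho(g\phi^k)$ has steps of size at most $|\phi|+A$. Hence $\operatorname{diam}\rho(gH)$ is bounded independently of $g\notin E$.

*Step 3: projection to $E$.* Choose a nearest point of $E$ for one representative of each right coset $Ex$. Extend this choice to an $E$-equivariant nearest point projection $\pi:G\to E$.

Since $[E:H]<\infty$, the group $E$ lies in the $R$-neighbourhood of $H$ for some $R$. Take $a\in H$ within $R$ of $\pi x$. Then $d(x,a)\le d(x,\rho x)+R$, so (5) gives $d(\pi x,\rho x)\le2R+2A$. Consequently there is a constant $A'>0$ such that:

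* (4) holds with $\pi,A'$ in place of $\rho,A$;
* $\operatorname{diam}\pi(gE)\le A'$ for all $g\notin E$.

The second statement uses Step 2, (5), and the fact that $gE$ lies in the $R$-neighbourhood of $gH$.

Set $\pi_{gE}(x)=g\pi(g^{-1}x)$, which does not depend on the representative $g$, and set $\theta=2A'$. By (4) for $\pi$,
$$d_Y(x,y)>A'\quad\Longrightarrow\quad d(x,y)\ge d(x,Y)+d_Y(x,y)-A'>d(x,Y).\tag{7}$$
This gives (P2), since a ball meets only finitely many cosets. For (P1), let $z=\pi_Z(x)$. Then $d(x,z)\le d(x,Y)$, so $d_Y(x,z)\le A'$ by (7). As $\operatorname{diam}\pi_Y(Z)\le A'$, we get $d_Y(x,Z)\le\theta$. ∎

From now on, "coset" means left coset of $E$.

## 4. Merging shadows

By (P3), two points that lie behind a coset $Z$, as seen from $Y$, have nearly the same projection to $Y$. We now make these projections equal.

**Lemma 2.** *There are sets $\Pi_Y(x)\subset Y$, with $\Pi_{gY}(gx)=g\Pi_Y(x)$, such that:*

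* *(a) $\pi_Y(x)\in\Pi_Y(x)$ and $\operatorname{diam}\Pi_Y(x)\le2\theta$;*
* *(b) if $Z\ne Y$, $d_Z(x,Y)>5\theta$ and $d_Z(y,Y)>5\theta$, then $\Pi_Y(x)=\Pi_Y(y)$.*

*Proof.* Fix $Y$. For $Z\ne Y$, define the *shadow* of $Z$ and its enlargement by
$$S_Z=\{x:d_Z(x,Y)>5\theta\},\qquad S_Z^+=\{x:d_Z(x,Y)>3\theta\}.$$
Consider the equivalence relation on $G$ generated by lying in a common shadow. Let $\Pi_Y(x)$ be the image under $\pi_Y$ of the class of $x$. Everything is immediate except the diameter bound.

Fix $o\in Y$ and call $d(o,Z)$ the *depth* of a coset $Z$. We first show:
$$Z\notin\{W,Y\},\quad d(o,W)\le d(o,Z)\quad\Longrightarrow\quad\operatorname{diam}\pi_W(S_Z^+)\le2\theta.\tag{8}$$
By (P1), both $d_Z(o,W)$ and $d_Z(o,Y)$ are at most $\theta$. So every $x\in S_Z^+$ has $d_Z(x,W)>\theta$. By (P3), $d_W(x,Z)\le\theta$, which proves (8).

Call a finite nonempty family $\mathcal F$ of cosets other than $Y$ *connected* if the intersection graph of their shadows is connected.

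*Claim. If $\mathcal F$ is connected and $W\in\mathcal F$ has least depth, then $\bigcup_{Z\in\mathcal F}S_Z\subset S_W^+$.*

We induct on the size of $\mathcal F$. Certainly $S_W\subset S_W^+$. Let $U$ be the union of the shadows in a connected component of $\mathcal F\setminus\{W\}$. By induction, $U\subset S_Z^+$ for some $Z$ in that component. By (8), $\operatorname{diam}\pi_W(U)\le2\theta$. Since $\mathcal F$ is connected, $U$ meets $S_W$. Hence $U\subset S_W^+$, proving the claim.

Two distinct equivalent points are joined by a finite chain of shadows, so by the claim they lie in a single set $S_Z^+$. By (8) with $W=Y$, their projections to $Y$ are within $2\theta$. ∎

## 5. The cocycles

Let $G$ act on $\ell^p(G)$ by left translation. Bounded cohomology is computed from bounded equivariant maps $G^{k+1}\to\ell^p(G)$, with the usual alternating coboundary $\delta$.

Let $r_Y(x,y)$ be the least distance between the finite sets $\Pi_Y(x)$ and $\Pi_Y(y)$. By Lemma 2(a),
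$$d_Y(x,y)-4\theta\le r_Y(x,y)\le d_Y(x,y).\tag{9}$$
For a bounded function $u$ on $[0,\infty)$ that vanishes on $[0,12\theta]$, define
$$q_u(x,y)=\sum_{Y\in G/E}u\big(r_Y(x,y)\big)\,\big(\mathbf 1_{\Pi_Y(y)}-\mathbf 1_{\Pi_Y(x)}\big).$$
The sum is finite by (P2). The map $q_u$ is equivariant and depends linearly on $u$, and each summand is antisymmetric in $x,y$.

**Lemma 3.** *The cocycle $\delta q_u(x,y,z)=q_u(x,y)+q_u(y,z)+q_u(z,x)$ is bounded in $\ell^1(G)$, and hence in every $\ell^p(G)$.*

*Proof.* Let $N$ be the cardinality of a ball of radius $2\theta$. Each coset contributes a function of $\ell^1$-norm at most $6N\|u\|_\infty$. We show that at most three cosets contribute.

Suppose that the contribution of $Y$ is nonzero. By antisymmetry, the sets $\Pi_Y(x),\Pi_Y(y),\Pi_Y(z)$ are pairwise distinct. Also, two of the points $x,y,z$ are at $d_Y$-distance more than $12\theta$. By the triangle inequality, one of these two is at $d_Y$-distance more than $6\theta$ from both other points. Call it an *apex* of $Y$.

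Suppose that distinct contributing cosets $Y,Z$ share an apex, say $x$. We may assume $d(x,Y)\le d(x,Z)$. By (P1), $d_Z(x,Y)\le\theta$. Therefore $d_Z(y,Y)>5\theta$ and $d_Z(z,Y)>5\theta$. Lemma 2(b) gives $\Pi_Y(y)=\Pi_Y(z)$, a contradiction. So each of $x,y,z$ is an apex of at most one contributing coset. ∎

## 6. Independence of the classes

Fix $\psi\notin E$. Put $D=|\psi|+2\theta$ and $K=2D+8\theta$, so that $K\ge12\theta$.

**Lemma 4.** *Let $w=e_1\psi e_2\psi\cdots e_m\psi$, where $m\geq1$, $e_i\in E$ and $|e_i|>K$. Then there are distinct cosets $Y_1,\dots,Y_m$ such that*
$$\big|\,r_{Y_i}(1,w)-|e_i|\,\big|\le K\ \text{ for all }i,\qquad r_Z(1,w)\le K\ \text{ for all other cosets }Z.$$

*Proof.* Put $v_1=1$, $v_{i+1}=v_ie_i\psi$ and $Y_i=v_iE$. Consecutive cosets $Y_i$ are distinct. By (P2), and by (P1) applied to the point $\psi^{\pm1}$, we have $d_E(1,\psi^{\pm1}E)\le D$. Translating gives
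$$d_{Y_i}(v_ie_i,Y_{i+1})\le D,\qquad d_{Y_{i+1}}(v_{i+1},Y_i)\le D\qquad(1\le i\le m).\tag{10}$$
We claim that
$$d_{Y_i}(1,v_i)\le D+\theta,\qquad d_{Y_i}(w,v_ie_i)\le D+\theta\qquad(1\le i\le m).\tag{11}$$

The first inequality is trivial for $i=1$. If it holds for $i$, then (10) gives
$$d_{Y_i}(1,Y_{i+1})\ge|e_i|-2D-\theta>\theta.$$
By (P3), $d_{Y_{i+1}}(1,Y_i)\le\theta$, and (10) gives the inequality for $i+1$. Moreover (P3) gives $d(1,Y_i)<d(1,Y_{i+1})$, so the $Y_i$ are all distinct.

The second inequality holds for $i=m$ by (10), since $w\in Y_{m+1}$. If it holds for some $i\ge2$, then in the same way $d_{Y_i}(w,Y_{i-1})>\theta$. So $d_{Y_{i-1}}(w,Y_i)\le\theta$, and it holds for $i-1$.

By (11), $d_{Y_i}(1,w)$ differs from $|e_i|$ by at most $2D+2\theta$. With (9), this proves the first assertion. It also shows that $d_{Y_i}(1,w)>2\theta$.

Now let $Z\notin\{Y_1,\dots,Y_m\}$. For each $i\le m$, one of $d_{Y_i}(1,Z)$ and $d_{Y_i}(w,Z)$ exceeds $\theta$. By (P3), every term $P$ of the sequence
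$$\{1\},\ Y_1,\ \dots,\ Y_m,\ \{w\}$$
satisfies $d_Z(1,P)\le\theta$ or $d_Z(w,P)\le\theta$. The first term satisfies the former and the last term the latter. So there are consecutive terms $P,P'$ with $d_Z(1,P)\le\theta$ and $d_Z(w,P')\le\theta$. Consecutive terms contain points at distance at most $|\psi|$. By (P2),
$$r_Z(1,w)\le d_Z(1,w)\le|\psi|+3\theta\le K.\qquad∎$$

**Lemma 5.** *Let a group act by isometries on $\ell^p(G)$, where $1<p<\infty$. If a nonempty subsemigroup has a bounded orbit, then the subgroup it generates fixes a point.*

*Proof.* Let $O$ be the bounded orbit. By uniform convexity, $O$ lies in a unique closed ball of least radius. Call its centre $\xi$. For $g$ in the semigroup, the least ball containing $gO$ has the same radius and has centre $g\xi$. But $gO\subset O$, so the original ball also contains $gO$. Uniqueness gives $g\xi=\xi$. ∎

**Proof of Theorem B.** Balls are finite, so $|\phi^k|\to\infty$. Choose $k$ with $|\phi^k|,|\phi^{k+1}|>K$, and put
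$$L=K+\max\{|\phi^k|,|\phi^{k+1}|\}.$$
Choose $k_1,k_2,\dots$ so that the intervals $I_j=[\,|\phi^{k_j}|-K,\ |\phi^{k_j}|+K\,]$ are pairwise disjoint and lie in $(L,\infty)$. For $t=(t_j)\in\ell^\infty(\mathbb N)$, let $u=\sum_jt_j\mathbf 1_{I_j}$. By Lemma 3, the rule $t\mapsto[\delta q_u]$ defines a linear map $\ell^\infty(\mathbb N)\to H^2_b(G,\ell^p(G))$.

Let $Q$ be the semigroup generated by $\phi^k\psi$ and $\phi^{k+1}\psi$. Lemma 4 gives
$$q_u(1,w)=0\quad\text{for all }w\in Q,\tag{12}$$
because every $r_Y(1,w)$ is at most $L$. It also gives
$$\big\|q_u\big(1,(\phi^{k_j}\psi)^m\big)\big\|_p\ge|t_j|\,m^{1/p}\quad\text{for all }j,m\ge1.\tag{13}$$
Indeed, on each of $m$ distinct cosets, this function is $t_j$ times the difference of the indicators of two disjoint nonempty sets.

Suppose that $[\delta q_u]=0$. Then $\delta q_u=\delta\beta$ for a bounded equivariant map $\beta:G^2\to\ell^p(G)$. We must show that $t=0$. A map that is bounded in $\ell^1$ is bounded in $\ell^2$, so we may assume $p>1$.

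The function $b(g)=q_u(1,g)-\beta(1,g)$ satisfies $b(gg')=b(g)+gb(g')$. Thus $g*\xi=g\xi+b(g)$ is an isometric action of $G$ on $\ell^p(G)$. By (12), the orbit $Q*0$ is bounded. The group generated by $Q$ is $\langle\phi,\psi\rangle$, and by Lemma 5 it fixes a point $\xi$.

On this subgroup $b(g)=\xi-g\xi$ is bounded, and hence so is $q_u(1,g)$. Letting $m\to\infty$ in (13) gives $t_j=0$ for every $j$. This proves Theorem B, and with it Theorem A. ∎
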